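\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\uppdensity}{\overline{Dens}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\st}{\::\:}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Sharp error terms in ergodic theorems]{Sharp error terms in
subadditive and multiplicative ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gou\"ezel and Karlsson showed that an integrable subadditive cocycle is
additive up to a sublinear error at many times, and deduced that random
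products of semi-contractions are directed by a metric functional. We
determine the optimal error in both theorems. For any two concave sublinear
functions $r$ and $R$, the convergence of an explicit series is necessary and
sufficient for an error $r$ in Kingman's theorem to imply an error $R$ in
theirs. We also replace integrability by almost sure linear growth, which is
the exact hypothesis for the multiplicative theorem, and we obtain almost
additivity at both ends of the time interval at once. Finally, we show that
the good times may have lower density zero.
\end{abstract}

\maketitle

\section{Introduction}

A law of large numbers for non-commuting random products has two parts. The
first says that the product escapes at a definite speed, and it is supplied by
Kingman's subadditive ergodic theorem~\cite{Ki68}. The second says that the
product escapes in a definite direction. For matrices this is the theorem of
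Oseledets. Karlsson and Margulis~\cite{KM99} proved it for semi-contractions
in non-positive curvature, and Karlsson and Ledrappier~\cite{KL06} for
isometries of proper spaces. Gou\"ezel and Karlsson~\cite{GK20} reached
semi-contractions of arbitrary metric spaces, by showing that a subadditive
cocycle has many \emph{good times}, at which it is almost additive. An account
of this work is given in~\cite{G18}.

Since then, the Karlsson--Ledrappier theorem has been extended to distance
stationary sequences~\cite{CLP19}, and the abundance of good times has been
used for Banach cocycles~\cite{KS16} and in random dynamics on
surfaces~\cite{CD20}. For linear cocycles there are effective versions of
Oseledets' theorem, which rely on gaps in the Lyapunov
spectrum~\cite{GS16,Z26}. For general subadditive cocycles and
semi-contractions, the theorems of~\cite{GK20} remain, to our knowledge, the
strongest available. They assume integrability, and their error term is an
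unspecified $o(\ell)$.

The main purpose of this paper is to find the true error term. For a single
semi-contraction there is no loss in passing from the speed to the
direction~\cite{K01}, so one could hope that the direction is always attained
with the same error as the speed. This turns out to be false, even for
independent isometries of a proper space, and we compute the loss exactly for
every rate. For instance, an error $\sqrt n$ in Kingman's theorem always gives
an error $\sqrt n(\log n)^{1/2+\epsilon}$ for the direction, and it need not
give $\sqrt{n\log n}$. The proof rests on a maximal inequality for good times.
It is independent of the proof in~\cite{GK20}, and it also improves both the
hypothesis and the conclusion of the qualitative theorem.

The subadditive results are stated in Paragraph~\ref{subsec:good}, the
multiplicative ones in Paragraph~\ref{subsec:products}, and some consequences
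in Paragraph~\ref{subsec:applications}. The positive statements are proved in
Sections~\ref{sec:subadd}--\ref{sec:moments}. The examples showing that they
are optimal occupy Sections~\ref{sec:free} and~\ref{sec:density}.

\subsection{Good times and their error terms}
\label{subsec:good}

Throughout, $T$ is an ergodic measure preserving transformation of a
probability space $(\Omega,\mu)$. A \emph{subadditive cocycle} is a sequence
of measurable real functions $a(n,\cdot)$ with $a(0,\cdot)=0$ and
$a(n+m,\omega)\leq a(n,\omega)+a(m,T^n\omega)$. It is \emph{integrable} if
$a(1,\cdot)\in L^1$. We write
\[
  a[i,j]=a(j-i,T^i\omega)\qquad (i\leq j),
\]
so that $a[i,j]\leq a[i,p]+a[p,j]$ for $i\leq p\leq j$. We assume that $T$ is
invertible. This costs nothing: the stationary array $(a[i,j])_{0\leq i\leq
j}$ extends to negative indices by Kolmogorov's theorem, and all our
conclusions follow from almost sure properties of that array. In almost sure
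statements, the constants in $O(\cdot)$ may depend on $\omega$.

By Kingman's theorem, if the positive part of $a(1,\cdot)$ is integrable, then
$a[0,n]/n$ and $a[-n,0]/n$ converge almost surely to
$A=\inf_n\frac1n\int a[0,n]\dd\mu\in[-\infty,\infty)$. Gou\"ezel and
Karlsson~\cite[Theorem~1.1]{GK20} proved that, if $a$ is integrable and $A$ is
finite, then almost surely there are a sequence $\delta_\ell\to0$ and
infinitely many $n$ such that
\begin{equation}\label{eq:GK}
  \abs{a[0,n]-a[\ell,n]-A\ell}\leq\ell\delta_\ell
  \quad\text{for all }\ell\leq n.
\end{equation}
They also showed that the upper density of these times can be made arbitrarily
close to $1$. Here $\uppdensity(U)=\limsup_N\abs{U\cap[1,N]}/N$, and the lower
density is defined with a $\liminf$.

A \emph{gauge} is an increasing concave bijection $R$ of $[0,\infty)$ with
$R(t)=o(t)$ at infinity. We study the following two-ended version
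of~\eqref{eq:GK}, for integers $\ell,m\geq0$ with $\ell+m\leq n$:
\begin{equation}\label{eq:good}
  \abs{a[0,n]-a[\ell,n-m]-A(\ell+m)}\leq C\,R(\ell+m).
\end{equation}
Call such a pair $(\ell,m)$ \emph{admissible} if $\ell m=0$ or $\ell+m\leq
n/2$. The time $n$ is \emph{$CR$-good} for $\omega$ if~\eqref{eq:good} holds
for all admissible pairs. We say that $a$ \emph{has good times with error $R$}
if
\[
  \lim_{C\to\infty}\uppdensity\{n\st n\text{ is $CR$-good for }\omega\}=1
  \quad\text{for almost every }\omega.
\]

\begin{thm}\label{thm:qual}
Let $a$ be a subadditive cocycle, not necessarily integrable, such that almost
surely
\begin{equation}\label{eq:linear}
  a[0,n]=O(n)\quad\text{and}\quad a[-n,0]=O(n).
\end{equation}
Then $a[0,n]/n$ and $a[-n,0]/n$ converge almost surely to the same finite
constant $A$, and $a$ has good times with error $R$ for some gauge $R$. If $a$
is integrable, this remains true when~\eqref{eq:good} is required for all
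pairs with $\ell+m\leq n$.
\end{thm}

Integrable cocycles with finite $A$ satisfy~\eqref{eq:linear}. Taking $m=0$
therefore gives back~\eqref{eq:GK}, together with the density statement.
Applying~\eqref{eq:GK} at each end separately would not give~\eqref{eq:good}:
once one end has been cut, the remaining interval need not be good at the
other.

\begin{rem}
Let $f\circ T^i$ be independent nonnegative variables with $\mu(f>t)=t^{-1/2}$
for $t\geq1$, so that $\max_{0\leq i<n}f(T^i\omega)/n\to\infty$ almost surely.
The cocycle equal to $f(\omega)$ for all $n\geq1$ shows that the second half
of~\eqref{eq:linear} cannot be omitted. The cocycle equal to $f(\omega)$ for
$n=1$ and to $0$ for $n\geq2$ shows that, without integrability, some
restriction on the pairs $(\ell,m)$ is needed.
\end{rem}

We now ask which gauges $R$ are allowed when a rate in Kingman's theorem is
known. Only an upper bound is needed: we assume that, for some gauge $r$,
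almost surely
\begin{equation}\label{eq:rate}
  a[0,n]\leq An+O(r(n))\quad\text{and}\quad a[-n,0]\leq An+O(r(n)).
\end{equation}
Define the \emph{scales} of $r$ by setting $t_0=1$ and letting $t_{k+1}$ be
the smallest $t$ such that
\begin{equation}\label{eq:scales}
  r(t)\geq4r(t_k)\quad\text{and}\quad\frac{r(t)}{t}\leq\frac{r(t_k)}{4t_k}.
\end{equation}
This way of discretizing a concave function is borrowed from interpolation
theory, see~\cite{BK91}. We write $r\prec R$ if
\begin{equation}\label{eq:test}
  \sum_{k\geq0}\frac{R^{-1}(\theta\,r(t_k))}{t_k}<\infty
  \quad\text{for some }\theta>0.
\end{equation}
The following theorem is our main result.

\begin{thm}\label{thm:main}
For any two gauges $r$ and $R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $r\prec R$.
\item[(ii)] Every subadditive cocycle satisfying~\eqref{eq:linear}
  and~\eqref{eq:rate}, where $A=\lim a[0,n]/n$, has good times with error $R$.
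\item[(iii)] For every subadditive cocycle with $An\leq a(n,\omega)\leq
  An+r(n)$ for all $n$ and $\omega$, there are with positive probability a
  constant $C$ and infinitely many $n$ such that~\eqref{eq:good} holds for
  $m=0$ and all $\ell\leq n$.
\end{enumerate}
\end{thm}

The test is easy to apply. If $r(t)=t^\beta$ with $0<\beta<1$, the scales form
a geometric progression, so the series in~\eqref{eq:test} converges exactly
when $\int^\infty R^{-1}(y)y^{-1-1/\beta}\dd y$ does. By Fubini's theorem,
\begin{equation}\label{eq:power}
  t^\beta\prec R\iff\int_1^\infty\frac{\dd t}{R(t)^{1/\beta}}<\infty.
\end{equation}
If $r(t)$ equals $t/\log t$ or $\log t$ for large $t$, then $\log t_k$ is
comparable to $4^k$. This gives the following examples, where the formulas are
meant for large $t$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
  r(t) & R(t) & r\prec R\text{ if and only if}\\ \hline
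  t/\log t & t(\log\log t)^\gamma/\log t & \gamma>1\\
  t^\beta & t^\beta(\log t)^\gamma & \gamma>\beta\\
  \log t & (\log t)^\gamma,\ \gamma>0 & \gamma\geq1
\end{array}
\]

The upper density in these statements cannot be replaced by the lower density,
however good the rate $r$ is and however large an error one accepts.

\begin{thm}\label{thm:density}
Let $r$ be a gauge and $\phi:\mathbb N\to\mathbb N$ any function. There is a
subadditive cocycle over a Bernoulli shift, with $0\leq a(n,\omega)\leq r(n)$,
which has the following property. Almost surely, for every $M$, there are
infinitely many $N$ such that
\[
  a[0,n]-a[1,n]\leq-M\quad\text{for all }n\in[N,\phi(N)].
\]
In particular, for $\phi(N)=N^2$, almost surely the times
satisfying~\eqref{eq:GK} have lower density $0$ for every sequence
$\delta_\ell$.
\end{thm}

\subsection{Metric functionals for random products}
\label{subsec:products}

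Let $(X,d)$ be a metric space with a base point $x_0$, and put
$h_z(x)=d(x,z)-d(x_0,z)$. The \emph{metric functionals} are the elements of
the closure of $\{h_z\st z\in X\}$ for pointwise convergence. They are
$1$-Lipschitz, vanish at $x_0$ and form a compact set. A
\emph{semi-contraction} is a $1$-Lipschitz self-map of $X$. A family
$\varphi(\omega)$ of semi-contractions defines the \emph{ergodic cocycle}
\[
  u(n,\omega)=\varphi(\omega)\varphi(T\omega)\dotsm\varphi(T^{n-1}\omega).
\]
We write $x_n=u(n,\omega)x_0$, and assume that $x_n$ is a measurable function
of $\omega$. Then $a(n,\omega)=d(x_0,x_n)$ is a subadditive cocycle.

\begin{thm}\label{thm:met}
Let $u$ be an ergodic cocycle of semi-contractions of a metric space, such
that $d(x_0,x_n)=O(n)$ with positive probability.
\begin{enumerate}
\item[(a)] There is a finite constant $A$ such that, for almost every
  $\omega$, some metric functional $h$ satisfies
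  \[
    \lim_{n\to\infty}-\frac1nh(x_n)=\lim_{n\to\infty}\frac1nd(x_0,x_n)=A.
  \]
\item[(b)] If moreover $a(n,\omega)=d(x_0,x_n)$ satisfies~\eqref{eq:rate} and
  $r\prec R$, then $h$ can be chosen so that
  \[
    h(x_n)=-An+O(R(n)).
  \]
\end{enumerate}
\end{thm}

Since $d(u(n,\omega)x,x_n)\leq d(x,x_0)$, the same $h$ works for every
starting point $x$. For integrable cocycles, part~(a) is the multiplicative
ergodic theorem of~\cite{GK20}. Our growth hypothesis is implied by the
conclusion of~(a), so it cannot be weakened.

\begin{rem}
Linear growth is strictly weaker than integrability. On the $2$-adic integers
with $T\omega=\omega+1$, let $g=\sum_{k\geq1}2^k1_{B_k}$, where $B_k$ consists
of the even $\omega$ whose residue modulo $8^k$ lies in $[0,4^k)$. Then
$\abs{g\circ T-g}\geq g\notin L^1$, while $g(T^n\omega)=O(\sqrt n)$ by the
Borel--Cantelli lemma. So the translations of $\mathbb R$ by $1+g\circ T-g$
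form a non-integrable cocycle of linear growth. For additive cocycles, the
study of growth without moment assumptions goes back to Tanny~\cite{T74} and
Kesten~\cite{Ke75}.
\end{rem}

The condition $r\prec R$ in part~(b) is also necessary, already for
independent isometries of a proper space with bounded steps.

\begin{thm}\label{thm:free}
Let $r$ be a gauge. The free group on two generators $\xi,\eta$ carries a
left-invariant metric $d$, bi-Lipschitz equivalent to the word metric, with
the following properties. Let $x_0=e$ and $x_n=\omega_0\dotsm\omega_{n-1}$,
where the $\omega_i$ are independent and uniform in $\{\xi,\eta\}$. Then
$n\leq d(e,x_n)\leq n+r(n)$ for all $n$ and $\omega$. For every gauge $R$ with
$r\not\prec R$, almost surely every metric functional $h$ satisfies
\[
  \limsup_{n\to\infty}\frac{h(x_n)+n}{R(n)}=+\infty.
\]
\end{thm}

\subsection{Applications}
\label{subsec:applications}

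Rates in Kingman's theorem are often known in the form of moment bounds.
Converting these to almost sure bounds and then applying
Theorem~\ref{thm:main} would lose a logarithmic factor twice. The maximal
inequality avoids the first loss.

\begin{cor}\label{cor:moments}
Let $a$ be an integrable subadditive cocycle with finite $A$. Suppose that
$\norm{\max(a(n,\cdot)-An,0)}_{L^p}=O(n^\beta)$, where $1<p<\infty$ and
$1/p<\beta<1$. Then $a$ has good times with error $R$ for every gauge with
$\int_1^\infty R^{-1/\beta}<\infty$. If $a(n,\omega)=d(x_0,x_n)$ as above,
then almost surely some metric functional satisfies $h(x_n)=-An+O(R(n))$.
\end{cor}

By~\eqref{eq:power} and Theorem~\ref{thm:free}, the condition on $R$ is
optimal for all these values of $p$ and $\beta$.

The usual geometric consequences of the multiplicative theorem also acquire
error terms. The next statement quantifies the Banach space corollary
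of~\cite{GK20} and the ray approximation of~\cite{KM99}. We do not claim that
these two rates are optimal.

\begin{cor}\label{cor:geom}
Under the assumptions of Theorem~\ref{thm:met}(b), the following hold almost
surely.
\begin{enumerate}
\item If $X$ is a subset of a real Banach space, there is a linear functional
  $F$ of norm at most $1$ with $F(x_n)=An+O(R(n))$.
\item If $X$ is a complete CAT(0) space and $A>0$, there is a geodesic ray
  $\gamma$ issuing from $x_0$ with $d(x_n,\gamma(An))=O(\sqrt{nR(n)})$.
\end{enumerate}
Under the assumptions of Theorem~\ref{thm:met}(a), both statements hold with
error $o(n)$.
\end{cor}

\section{A maximal inequality for subadditive cocycles}
\label{sec:subadd}

This section proves Theorem~\ref{thm:qual} and the implication
(i)$\Rightarrow$(ii) of Theorem~\ref{thm:main}. For a function $f$ on
$\Omega$, put $f[i,j]=\sum_{i\leq p<j}f(T^p\omega)$. By convention, cocycles
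and such sums vanish on $[i,j]$ when $i\geq j$.

The plan is as follows. We first show that an upper bound on a cocycle by a
constant plus a Birkhoff sum gives, at most times, an affine bound on the left
side of~\eqref{eq:good}. The constant term is preserved up to a factor $4$,
and only the slope deteriorates. A concave function is an infimum of affine
functions, so we can apply this at each scale of $r$.
Condition~\eqref{eq:test} makes the exceptional probabilities summable.

We start with a counting lemma in the spirit of Pliss~\cite{P72}. Greedy
coverings of this kind are standard in the subject~\cite{S89,GK20}. They are
combined with a bound by a constant plus a Birkhoff sum in~\cite{GS16}.

\begin{lem}\label{lem:count}
Let $H\geq0$ and $\lambda>0$. Let $F$ and $\Phi$ be real functions on
$\{0,\dotsc,S\}$, with $\Phi$ non-increasing, such that
\[
  F(s')-F(s)\geq-H-(\Phi(s)-\Phi(s'))\quad\text{whenever }s\leq s'.
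\]
Let $B$ be the set of those $s$ for which some $s'>s$ satisfies
$F(s')-F(s)>H+\lambda(s'-s)$. Then
\[
  \lambda\abs B\leq H+\Phi(0)-\Phi(S)+F(S)-F(0).
\]
\end{lem}
\begin{proof}
Let $s_1$ be the least element of $B$ and $s_1'$ a corresponding $s'$. Let
$s_2$ be the least element of $B$ with $s_2\geq s_1'$, and continue in the
same way. This produces $q\geq0$ disjoint intervals $[s_j,s_j')$ which cover
$B$. Across these intervals, $F$ increases in total by at least
$qH+\lambda\abs B$. Across the $q+1$ complementary intervals, some of which
may be empty, it decreases in total by at most $(q+1)H+\Phi(0)-\Phi(S)$.
Adding the two estimates gives the claim.
\end{proof}

We apply this lemma to intervals which shrink from both ends at the same
speed.

\begin{lem}[Maximal inequality]\label{lem:max}
Let $b$ be a subadditive cocycle. Assume that $b[i,j]\leq H+f[i,j]$ for all
$i\leq j$, where $H\geq0$ is a constant and $f\geq0$ is integrable, and that
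$\int b[0,n]\dd\mu\geq0$ for all $n$. For $\lambda>0$, let $Z_n$ be the set of
$\omega$ for which
\[
  \abs{b[0,n]-b[\ell,n-m]}>4H+3\lambda(\ell+m)
\]
for some $\ell,m\geq0$ with $\ell+m\leq n$. Then, for every $N\geq1$,
\[
  \sum_{n=1}^N\mu(Z_n)\leq\frac4\lambda\Bigl(H+N\int f\dd\mu\Bigr).
\]
\end{lem}
\begin{proof}
Put $c=\int f\dd\mu$ and
\[
  Y_n=\{\omega\st\exists s\in[1,\lceil n/2\rceil],\
  b[s,n-s]-b[0,n]>2H+\lambda s\}.
\]
Let $S=\lceil N/2\rceil$, $F(s)=b[s,N-s]$ and $\Phi(s)=f[s,N-s]$, so that
$F(S)=\Phi(S)=0$. For $s\leq s'\leq N/2$, subadditivity gives
\[
  F(s)\leq b[s,s']+F(s')+b[N-s',N-s]\leq F(s')+2H+\Phi(s)-\Phi(s').
\]
The resulting inequality also holds for $s'=S$, because $F(s)\leq H+\Phi(s)$.
Hence Lemma~\ref{lem:count} applies with $2H$ in place of $H$. An integer
$s<S$ belongs to $B$ exactly when $T^s\omega\in Y_{N-2s}$. Therefore
\[
  \lambda\sum_{0\leq s<S}1_{Y_{N-2s}}(T^s\omega)\leq2H+f[0,N]-b[0,N].
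\]
The integral of the right side is at most $2H+cN$. Using this for $N$ and for
$N-1$, to cover both parities, we obtain
\begin{equation}\label{eq:Y}
  \sum_{n=1}^N\mu(Y_n)\leq\frac{4H+2cN}{\lambda}.
\end{equation}
Let $W_n$ be the set where $f[0,s]>\lambda s$ or $f[n-s,n]>\lambda s$ for some
$s\geq1$. The maximal ergodic theorem for $T$ and $T^{-1}$ gives
$\mu(W_n)\leq2c/\lambda$. In view of~\eqref{eq:Y}, it remains to prove that
$Z_n\subset Y_n\cup W_n$.

Let $\omega\notin Y_n\cup W_n$ and $1\leq\ell+m\leq n$. In one direction,
\[
  b[0,n]-b[\ell,n-m]\leq b[0,\ell]+b[n-m,n]\leq2H+\lambda(\ell+m).
\]
For the other direction, put $s=\max(\ell,m)$. If $s\leq n/2$, then
\[
  b[\ell,n-m]\leq b[\ell,s]+b[s,n-s]+b[n-s,n-m].
\]
The two outer terms are each at most $H+\lambda s$, since $f\geq0$ and
$\omega\notin W_n$. The middle term is at most $b[0,n]+2H+\lambda s$. Thus
$b[\ell,n-m]-b[0,n]\leq4H+3\lambda s$. If $s>n/2$, then $b[\ell,n-m]\leq
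H+f[0,n]\leq H+2\lambda s$. Moreover, $\omega\notin Y_n$ gives
$-b[0,n]\leq2H+\lambda\lceil n/2\rceil\leq2H+\lambda s$. The same bound
follows. As $s\leq\ell+m$, we conclude that $\omega\notin Z_n$.
\end{proof}

For the rest of the paper, given a gauge $r$ with scales $t_k$, we set
\[
  H_k=r(t_k),\qquad c_k=H_k/t_k.
\]
By~\eqref{eq:scales}, we have $H_{k+1}\geq4H_k$ and $c_{k+1}\leq c_k/4$, and
by continuity at least one of these is an equality. Since $r$ increases and
$r(t)/t$ does not,
\begin{equation}\label{eq:lines}
  r(t)\leq H_k+c_kt\quad\text{for all }t\geq0\text{ and all }k.
\end{equation}
The next lemma says that, when $r\prec R$, these lines can be made much
steeper while their infimum stays of order at most $R$.

\begin{lem}\label{lem:slopes}
If $r\prec R$, there are numbers $\lambda_k>0$ with
$\sum_kc_k/\lambda_k\leq1$ and a constant $C_0$ such that
\[
  r(s)\leq\inf_k(H_k+\lambda_ks)\leq C_0R(s)\quad\text{for all }s\geq1.
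\]
\end{lem}
\begin{proof}
Replacing $R$ by $R/\theta$, we may assume that~\eqref{eq:test} holds with
$\theta=1$. Put $y_k=R^{-1}(H_k)$, which increases to infinity. Let
$p_k=y_k/t_k$ and $\lambda_k=c_k/(p_k+p_{k+1})$. Then $\sum
c_k/\lambda_k<\infty$ and $\lambda_ky_k\leq H_k$.

If $1\leq s\leq y_0$, then $H_0+\lambda_0s\leq2H_0\leq2H_0R(s)/R(1)$. Now let
$y_k\leq s\leq y_{k+1}$, so that $H_k\leq R(s)$. If $H_{k+1}=4H_k$, then
\[
  H_{k+1}+\lambda_{k+1}s\leq2H_{k+1}\leq8R(s).
\]
Otherwise $c_k=4c_{k+1}$, and by concavity
\[
  \lambda_k\leq\frac{4c_{k+1}}{p_{k+1}}=\frac{4R(y_{k+1})}{y_{k+1}}
  \leq\frac{4R(s)}{s}.
\]
Hence $H_k+\lambda_ks\leq5R(s)$. This proves the upper bound. Multiplying all
the $\lambda_k$ by a constant, we achieve $\sum c_k/\lambda_k\leq1$ at the
cost of enlarging $C_0$. Then $\lambda_k\geq c_k$, and the lower bound follows
from~\eqref{eq:lines}.
\end{proof}

\begin{lem}\label{lem:allscales}
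Let $r\prec R$, and let $b$ be a subadditive cocycle. Suppose that there are a
constant $K>0$ and functions $f_k\geq0$ such that
\begin{equation}\label{eq:envelope}
  b[i,j]\leq KH_k+f_k[i,j]\quad\text{and}\quad\int f_k\dd\mu\leq Kc_k
\end{equation}
for all $k$ and all $i\leq j$. Suppose also that $\int b[0,n]\dd\mu\geq0$ for
all $n$. Then, for every $\epsilon\in(0,1)$, there is $C$ such that the sets
\[
  G_n=\{\omega\st\abs{b[0,n]-b[\ell,n-m]}\leq CR(\ell+m)
  \text{ whenever }\ell+m\leq n\}
\]
satisfy $\sum_{n=1}^N\mu(G_n)\geq(1-\epsilon)N$ for infinitely many $N$.
\end{lem}
\begin{proof}
Dividing by $K$, we may take $K=1$. Put $M=16/\epsilon$, fix $\kappa$, and let
$N=\lceil t_\kappa\rceil\leq2t_\kappa$. For each $k\leq\kappa$, apply
Lemma~\ref{lem:max} with $H_k$ and $f_k$. We take the slope
$\lambda=M\lambda_k$ when $k<\kappa$, and $\lambda=Mc_\kappa$ when $k=\kappa$.
Call the exceptional sets $Z_n^k$. Since $H_k\leq c_kN$ for $k\leq\kappa$,
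\[
  \sum_{k\leq\kappa}\sum_{n=1}^N\mu(Z_n^k)
  \leq\sum_{k<\kappa}\frac{8c_kN}{M\lambda_k}+\frac{8N}{M}\leq\epsilon N.
\]
Let $n\leq N$, let $\omega\notin\bigcup_{k\leq\kappa}Z_n^k$, and let
$s=\ell+m\in[1,n]$. For each $k<\kappa$, the quantity
$\abs{b[0,n]-b[\ell,n-m]}$ is at most $4M(H_k+\lambda_ks)$. It is also at most
$4H_\kappa+3Mc_\kappa N\leq10MH_\kappa$, hence at most $10MH_k$ for each
$k\geq\kappa$. By Lemma~\ref{lem:slopes}, it is at most $10MC_0R(s)$. So
$\omega\in G_n$ for $C=10MC_0$, a constant which does not depend on $\kappa$.
\end{proof}

To pass from measures to densities, we use that any measurable sets $G_n$
satisfy, by Fatou's lemma,
\begin{equation}\label{eq:fatou}
  \int\uppdensity\{n\st\omega\in G_n\}\dd\mu
  \geq\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\mu(G_n).
\end{equation}

The constants in~\eqref{eq:linear} and~\eqref{eq:rate} are random and need not
be integrable. We deal with this by a form of inducing. Let $E\subset\Omega$
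have positive measure, and call $p\in\mathbb Z$ a \emph{visit} if
$T^p\omega\in E$. Write $i^+$ for the first visit $\geq i$ and $i^-$ for the
last visit $\leq i$. By Birkhoff's theorem, almost surely
\begin{equation}\label{eq:gaps}
  i^+-i^-=o(\abs i)\quad\text{as }\abs i\to\infty.
\end{equation}
Let $\tau$ be the first return time on $E$, extended by $0$ outside $E$. Then
$\tau[i,j]=j^+-i^+$ for $i\leq j$, and $\int\tau\dd\mu=1$ by Kac's formula.
Define
\begin{equation}\label{eq:hat}
  \hat a[i,j]=a[i^+,j^+].
\end{equation}
This is again a subadditive cocycle over $T$. It agrees with $a$ when $i$ and
$j$ are visits. If $a(n,\omega)\leq Kn$ for all $n$ and all $\omega\in E$,
then $\hat a[0,1]\leq K\tau$, so Kingman's theorem applies to $\hat a$.

\begin{lem}\label{lem:kingman}
Under~\eqref{eq:linear}, $a[0,n]/n$ and $a[-n,0]/n$ converge almost surely to
the same finite constant.
\end{lem}
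\begin{proof}
Let $E$ be the set where $a[0,n]\leq Kn$ and $a[-n,0]\leq Kn$ for all $n\geq1$,
with $K$ so large that $\mu(E)>0$. Kingman's theorem for $\hat a$ gives a
constant $A$ such that, for almost every $\omega\in E$, we have $a[0,p]/p\to
A$ along visits $p\to+\infty$, and $a[p,0]/\abs p\to A$ along visits
$p\to-\infty$. This constant is finite by~\eqref{eq:linear}. For $n>0$,
\[
  a[0,n^+]-K(n^+-n)\leq a[0,n]\leq a[0,n^-]+K(n-n^-).
\]
For $n<0$,
\[
  a[n^-,0]-K(n-n^-)\leq a[n,0]\leq a[n^+,0]+K(n^+-n).
\]
By~\eqref{eq:gaps}, both convergences hold along all integers, almost
everywhere on $E$. As $K\to\infty$, the sets $E$ increase to a set of full
measure. In particular, $A$ does not depend on $K$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii)]
Subtracting $An$ from the cocycle, we may assume that $A=0$. Fix
$\epsilon\in(0,1)$. Choose $K$ so that the set
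\begin{equation}\label{eq:E}
  E=\{\omega\st a[0,n]\leq Kr(n)\text{ and }a[-n,0]\leq Kr(n)
  \text{ for all }n\geq1\}
\end{equation}
has measure greater than $1-\epsilon$. Thus $a[i,j]\leq Kr(j-i)$ as soon as
$i$ or $j$ is a visit. By~\eqref{eq:lines},
\[
  \hat a[i,j]\leq Kr(\tau[i,j])\leq KH_k+Kc_k\tau[i,j].
\]
Almost everywhere on $E$ we have $\hat a[0,n]/n=a[0,n^+]/n\to0$. Kingman's
theorem then shows that $\int\hat a[0,n]\dd\mu\geq0$ for all $n$. So
Lemma~\ref{lem:allscales} applies to $b=\hat a$, and provides a constant $C$
and sets $G_n$.

By~\eqref{eq:gaps}, there is $L\geq1$ such that
\[
  E'=\{\omega\in E\st i^+\leq Li\text{ and }(-i)^-\geq-Li
  \text{ for all }i\geq0\}
\]
also has measure greater than $1-\epsilon$. Put $G_n'=G_n\cap E'\cap
T^{-n}E'$. By~\eqref{eq:fatou},
\begin{equation}\label{eq:dens}
  \int\uppdensity\{n\st\omega\in G_n'\}\dd\mu\geq1-3\epsilon.
\end{equation}

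Let $\omega\in G_n'$ and $\ell+m\leq n$. Since $0$ and $n$ are visits,
\[
  a[0,n]-a[\ell,n-m]\leq a[0,\ell]+a[n-m,n]\leq2Kr(\ell+m).
\]
Suppose that $[\ell,n-m]$ contains a visit, and put $i=\ell^+$ and
$j=(n-m)^-$. Then $\ell\leq i\leq j\leq n-m$, with $i\leq L\ell$ and $n-j\leq
Lm$. Therefore
\begin{align*}
  a[\ell,n-m]&\leq a[\ell,i]+\hat a[i,j]+a[j,n-m]\\
  &\leq Kr(L\ell)+a[0,n]+CR(L(\ell+m))+Kr(Lm).
\end{align*}
We have $r\leq C_0R$ on $[1,\infty)$, and $R(Ls)\leq LR(s)$ by concavity.
Hence~\eqref{eq:good} holds for this pair, with the constant
$C'=L(C+2KC_0)$.

The interval $[\ell,n-m]$ does contain a visit if $\ell m=0$.
By~\eqref{eq:gaps}, it also contains one if $\ell+m\leq n/2$ and $n$ is large
enough in terms of $\omega$. So, almost surely, all but finitely many of the
times $n$ with $\omega\in G_n'$ are $C'R$-good. The upper density of the
$CR$-good times is a non-decreasing function of $C$. By~\eqref{eq:dens}, its
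limit has integral at least $1-3\epsilon$. Since $\epsilon$ is arbitrary, this
limit equals $1$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qual}]
The convergence is Lemma~\ref{lem:kingman}, and we may assume that $A=0$.

First, if measurable functions $Q_n\geq0$ satisfy $Q_n=o(n)$ almost surely,
then $Q_n=O(r(n))$ almost surely for some gauge $r$. Indeed, choose increasing
integers $N_j\geq2^j$ with $\mu(\sup_{n\geq N_j}Q_n/n>2^{-j})\leq2^{-j}$, and
put $r(t)=\sum_j2^{-j}\min(t,N_{j+1})$. This is a gauge, and $r(n)\geq2^{-j}n$
for $N_j\leq n<N_{j+1}$. The Borel--Cantelli lemma gives the claim. Taking
$Q_n=\abs{a[0,n]}+\abs{a[-n,0]}$, we obtain a gauge $r$ for
which~\eqref{eq:rate} holds.

Next, $R(t)=\sqrt{t\,r(t)}$ is a gauge, and $r\prec R$. Indeed, if $c_k\leq1$
and $t=\sqrt{c_k}\,t_k$, then $r(t)\geq c_kt$, so $R(t)\geq H_k$. Thus
$R^{-1}(H_k)/t_k\leq\sqrt{c_k}$, which is summable. By the implication just
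proved, $a$ has good times with error $R$.

Finally, let $a$ be integrable, and put $M_n=\max_{0\leq i\leq j\leq
n}a[i,j]\geq0$. We check that $M_n=o(n)$ almost surely. Take $E$ as
in~\eqref{eq:E}. If $[i,j]\subset[0,n]$ contains a visit, then
$a[i,j]\leq2Kr(n)$. Otherwise $j-i=o(n)$ uniformly, by~\eqref{eq:gaps}. In
that case $a[i,j]\leq f[0,j]-f[0,i]$ with $f=\abs{a(1,\cdot)}$, and this is
uniformly $o(n)$ by Birkhoff's theorem. We may therefore repeat the
construction of $r$ and $R$ with $Q_n+M_n$ in place of $Q_n$, so that
$M_n=O(R(n))$.

If $n$ is $CR$-good, the pair $(n,0)$ gives $\abs{a[0,n]}\leq CR(n)$. For any
pair with $\ell+m\leq n$, it follows that
\[
  -M_n-CR(n)\leq a[0,n]-a[\ell,n-m]\leq a[0,\ell]+a[n-m,n]\leq2M_n.
\]
For a non-admissible pair, $R(n)\leq2R(\ell+m)$. Hence every $CR$-good time
satisfies~\eqref{eq:good} for all pairs, with a larger constant depending only
on $C$ and $\omega$.
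\end{proof}

\section{Consequences for products of semi-contractions}
\label{sec:met}

Let $a(n,\omega)=d(x_0,x_n)$. Since $u(\ell,\omega)$ is a semi-contraction, we
have $d(x_\ell,x_n)\leq a[\ell,n]$ for $0\leq\ell\leq n$. Hence
\begin{equation}\label{eq:hx}
  h_{x_n}(x_\ell)\leq a[\ell,n]-a[0,n].
\end{equation}
As in~\cite{K01,GK20}, the metric functional will be a cluster point of the
$h_{x_n}$ along good times.

\begin{lem}\label{lem:functional}
Suppose that, for a given $\omega$ and a constant $C$, infinitely many $n$
satisfy~\eqref{eq:good} for $m=0$ and all $\ell\leq n$. Then some metric
functional satisfies $h(x_\ell)\leq-A\ell+CR(\ell)$ for all $\ell$.
\end{lem}
\begin{proof}
By compactness, the functions $h_{x_n}$ have a cluster point $h$ as
$n\to\infty$ along these times. For each fixed $\ell$, the bound
$h_{x_n}(x_\ell)\leq-A\ell+CR(\ell)$ given by~\eqref{eq:hx} passes to $h$.
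\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:met}]
(a) If $a(n,T\omega)=O(n)$, then $a(n,\omega)=O(n)$, by subadditivity and
because $a\geq0$. By ergodicity, $a(n,\omega)=O(n)$ almost surely. Let $E$ be
the set where $a(n,\omega)\leq Kn$ for all $n$, with $K$ so large that
$\mu(E)>0$. The cocycle $\hat a$ of~\eqref{eq:hat} is nonnegative and
integrable. Let $A$ be its Kingman limit.

For almost every $\omega\in E$, we have $d(x_0,x_p)/p\to A$ along visits
$p\to\infty$. Theorem~\ref{thm:qual} gives infinitely many $CR$-good times $n$
for $\hat a$, for some $C$ and some gauge $R$. (At this point~\eqref{eq:GK}
would suffice.) For such a time and any visit $p\in[0,n]$,
inequality~\eqref{eq:hx} yields
\[
  h_{x_{n^+}}(x_p)\leq\hat a[p,n]-\hat a[0,n]\leq-Ap+CR(p).
\]
A cluster point $h$ of these functions satisfies the same bound at all visits
$p\geq0$. Since $h(x_p)\geq-d(x_0,x_p)$, we get $-h(x_p)/p\to A$ along visits.
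Finally,
\[
  d(x_{n^-},x_n)\leq a[n^-,n]\leq K(n-n^-)=o(n),
\]
so both limits hold along all integers. As $K\to\infty$, the sets $E$ increase
to a set of full measure, and $A$ does not depend on $K$.

(b) Since $a\geq0$, assumption~\eqref{eq:rate} implies~\eqref{eq:linear}.
Theorem~\ref{thm:main} and Lemma~\ref{lem:functional} give, almost surely, a
metric functional $h$ and a constant $C$ with
\begin{equation}\label{eq:sandwich}
  An-CR(n)\leq-h(x_n)\leq d(x_0,x_n)\leq An+O(r(n)).
\end{equation}
This concludes the proof, as $r=O(R)$ by Lemma~\ref{lem:slopes}.
\end{proof}

\begin{rem}
If $X$ is separable and $\Omega$ is standard, then $h$ can be chosen
measurably in both parts. The metric functionals then form a compact
metrizable space, and $(h,x)\mapsto h(x)$ is continuous. After a null set is
discarded, the pairs $(\omega,h)$ satisfying the conclusion form a Borel set
with non-empty sections, to which the Jankov--von Neumann selection theorem
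applies.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
We follow the arguments of~\cite{GK20} and~\cite{KM99}, keeping track of the
errors. Let $h$ be the functional constructed above, and put
$s_n=d(x_0,x_n)$. Choose points $z_j\in X$ with $h_{z_j}(x_n)\to h(x_n)$ for
every $n$.

(1) Take linear functionals $F_j$ of norm at most $1$ with
$F_j(z_j-x_0)=\norm{z_j-x_0}$. Then $F_j(x_n-x_0)\geq-h_{z_j}(x_n)$. A weak*
cluster point $F$ satisfies $-h(x_n)\leq F(x_n-x_0)\leq s_n$. The claim
follows from~\eqref{eq:sandwich}, or from Theorem~\ref{thm:met}(a).

(2) Put $D_j=d(x_0,z_j)$. Since $h_{z_j}\geq-D_j$ and $h(x_n)\to-\infty$, we
have $D_j\to\infty$. Let $\gamma_j$ be the unit speed geodesic from $x_0$ to
$z_j$. When $D_j>s_n$, the CAT(0) inequality gives
\begin{align*}
  d(x_n,\gamma_j(s_n))^2
  &\leq\Bigl(1-\frac{s_n}{D_j}\Bigr)s_n^2
   +\frac{s_n}{D_j}\bigl(D_j+h_{z_j}(x_n)\bigr)^2-s_n(D_j-s_n)\\
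  &\leq2s_n\bigl(s_n+h_{z_j}(x_n)\bigr),
\end{align*}
where we used $\abs{h_{z_j}(x_n)}\leq s_n$. Put $e_n=\sqrt{2s_n(s_n+h(x_n))}$,
which is $o(s_n)$. By convexity of the metric, for $t\leq s_n$,
\[
  \limsup_{i,j\to\infty}d(\gamma_i(t),\gamma_j(t))\leq2te_n/s_n.
\]
Letting $n\to\infty$, we see that $\gamma_j$ converges pointwise to a geodesic
ray $\gamma$. It satisfies $d(x_n,\gamma(An))\leq e_n+\abs{s_n-An}$. This is
$o(n)$, and it is $O(\sqrt{nR(n)})$ when~\eqref{eq:sandwich} holds.
\end{proof}

\section{Cocycles with moment bounds}
\label{sec:moments}

Under a moment bound, a classical dyadic decomposition verifies the hypothesis
of Lemma~\ref{lem:allscales} directly, without inducing.

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Let $b(n,\omega)=a(n,\omega)-An$, so that $\int b[0,n]\dd\mu\geq0$. Let
$r(t)=t^\beta$. Then $r\prec R$ by~\eqref{eq:power}. Choose $\gamma>0$ such
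that $\delta=\beta p-1-\gamma(p-1)$ is positive. Given $k$, define $D$ by
$2^D\leq t_k<2^{D+1}$. Put $v_\nu=2^{\beta D-\gamma(D-\nu)}$ for $0\leq\nu<D$,
put $v_D=0$, and let
\[
  g_\nu=\max(b[0,2^\nu]-v_\nu,0),\qquad f_k=\sum_{\nu=0}^D2^{-\nu}g_\nu.
\]
Fix $\psi\in\{0,\dotsc,2^D-1\}$. Partition $[i,j)$ into maximal intervals of
the form $[q,q+2^\nu)$ with $\nu\leq D$ and $q\in\psi+2^\nu\mathbb Z$. Each
length $2^\nu$ with $\nu<D$ occurs at most twice. By subadditivity,
\[
  b[i,j]\leq2\sum_{\nu<D}v_\nu+\sum_{\nu=0}^D\
  \sum_{q\in[i,j)\cap(\psi+2^\nu\mathbb Z)}g_\nu(T^q\omega).
\]
Averaging over $\psi$ gives $b[i,j]\leq KH_k+f_k[i,j]$, with $K$ independent
of $k$. For $\nu<D$, we have $g_\nu\leq v_\nu^{1-p}\max(b[0,2^\nu],0)^p$, and
so
\[
  2^{-\nu}\int g_\nu\dd\mu
  =O\bigl(v_\nu^{1-p}2^{(\beta p-1)\nu}\bigr)
  =O\bigl(2^{(\beta-1)D}2^{-\delta(D-\nu)}\bigr).
\]
Also $2^{-D}\int g_D\dd\mu=O(2^{(\beta-1)D})$. Hence $\int f_k\dd\mu=O(c_k)$,
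and~\eqref{eq:envelope} holds. Lemma~\ref{lem:allscales}
and~\eqref{eq:fatou} show that $a$ has good times with error $R$.

In the metric case, Lemma~\ref{lem:functional} gives $h(x_n)\leq-An+CR(n)$.
For the opposite bound it suffices to show that $b[0,n]\leq O(R(n))$. Take
$\lambda_k$ from Lemma~\ref{lem:slopes}. By the maximal ergodic theorem, the
probability that $f_k[0,n]>M\lambda_kn$ for some $k$ and $n$ is $O(1/M)$. So
almost surely there is $M$ with $b[0,n]\leq\inf_k(KH_k+M\lambda_kn)$ for all
$n$, and this infimum is $O(R(n))$.
\end{proof}

\section{A random walk on the free group}
\label{sec:free}

We now prove Theorem~\ref{thm:free} and complete the proof of
Theorem~\ref{thm:main}. The word metric will be perturbed once for each scale
$t_k$. Along the walk, the $k$th perturbation contributes a term to
$h(x_n)+n$ which decreases slowly, and which rises quickly by an amount of
order $H_k$ at random places about $t_k$ apart. The divergence
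of~\eqref{eq:test} ensures that, for infinitely many $k$, such a rise comes
too early to be bounded by $R$.

Let $T$ be the shift on $\Omega=\{\xi,\eta\}^{\mathbb Z}$ with the uniform
Bernoulli measure, and let $\varphi(\omega)$ be left multiplication by
$\omega_0$. We also write $\omega$ for the infinite word
$\omega_0\omega_1\dotsm$. For $k\geq1$, put $L_k=\lfloor t_k\rfloor$. Since
$t_{k+1}\geq16t_k$,
\[
  L_k\geq16^k,\qquad L_{k+1}\geq16L_k,\qquad
  \tfrac{15}{16}H_k\leq c_kL_k\leq H_k.
\]
Summing geometric series separately over $t_k\leq n$ and $t_k>n$ gives
\begin{equation}\label{eq:sum}
  \sum_{k\geq1}c_k\min(n,L_k)\leq3r(n).
\end{equation}

Let $D_k=\lceil L_k/k^2\rceil$, and define for $p\in\mathbb Z$
\[
  V_k(p)=\min\bigl(L_k,\ \max(p-D_k,\ k^2(D_k-p))\bigr)\in[0,L_k].
\]
This function equals $L_k$ for $p\leq0$ and for $p\geq L_k+D_k$, and
$-k^2\leq V_k(p+1)-V_k(p)\leq1$. Let $q_k$ be the integer with
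$4L_k\leq2^{q_k}<8L_k$; it satisfies $q_k\leq L_k$. Given a finite or infinite
reduced word $w=w_0w_1\dotsm$, call $p\in\mathbb Z$ a \emph{$k$-marker} of $w$
if an occurrence of the word $\xi^{q_k-1}\eta$ starts at position $L_k+p$ of
$w$. Let $\sigma_k(w)$ be the minimum of $V_k$ over the $k$-markers of $w$, or
$L_k$ if there are none.

Only markers in $(0,2L_k)$ matter, so $\sigma_k(w)$ depends only on the first
$4L_k$ letters of $w$. Prefixing a letter increases every marker by $1$, and
can only create the irrelevant marker $-L_k$. Writing $\abs v$ for the word
length, we conclude that, whenever the concatenation $vw$ is reduced,
\begin{equation}\label{eq:sigma}
  -k^2\abs v\leq\sigma_k(vw)-\sigma_k(w)\leq\abs v.
\end{equation}
Choose $\epsilon\in(0,1/30]$ with $\epsilon\sum_kk^2c_k\leq1/2$. For a finite
reduced word $w$, set
\[
  g_k(w)=\min\bigl(\abs w,\ 4L_k+\sigma_k(w)\bigr),\qquad
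  \norm w=\abs w+\epsilon\sum_{k\geq1}c_k\bigl(g_k(w)+g_k(w^{-1})\bigr).
\]

\begin{lem}\label{lem:metric}
The formula $d(v,w)=\norm{v^{-1}w}$ defines a left-invariant metric, and
\[
  \abs w\leq\norm w\leq\abs w+\min(\abs w,r(\abs w)).
\]
If the concatenation $vw$ is reduced, then $\norm{vw}\geq\max(\norm v,\norm w)$.
\end{lem}
\begin{proof}
The bounds on $\norm w$ follow from $0\leq g_k(w)\leq\min(\abs w,5L_k)$,
from~\eqref{eq:sum} and from the choice of $\epsilon$.

Let $vw$ be a reduced concatenation. By~\eqref{eq:sigma},
\begin{equation}\label{eq:left}
  -k^2\abs v\leq g_k(vw)-g_k(w)\leq\abs v.
\end{equation}
We claim that also
\begin{equation}\label{eq:right}
  g_k(v)\leq g_k(vw)\leq g_k(v)+g_k(w).
\end{equation}
The first inequality is clear if $\abs v\leq4L_k$. If $\abs v>4L_k$, it holds
because $\sigma_k(vw)=\sigma_k(v)$. The second inequality follows
from~\eqref{eq:left} if $g_k(v)=\abs v$. If $g_k(v)<\abs v$, then $\abs
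v>4L_k$ and $g_k(vw)\leq4L_k+\sigma_k(v)=g_k(v)$.

Applying~\eqref{eq:right} to $vw$ and to $w^{-1}v^{-1}$ gives
$\norm{vw}\leq\norm v+\norm w$. Applying~\eqref{eq:right} to $vw$
and~\eqref{eq:left} to $w^{-1}v^{-1}$ gives
\[
  \norm{vw}\geq\norm v+\abs w-\epsilon\sum_kk^2c_k\abs w\geq\norm v.
\]
Since $\norm\cdot$ is invariant under inversion, also $\norm{vw}\geq\norm w$.

Finally, any two elements can be written as reduced concatenations $v=v'z$ and
$w=z^{-1}w'$ with $v'w'$ reduced. Then
$\norm{vw}=\norm{v'w'}\leq\norm{v'}+\norm{w'}\leq\norm v+\norm w$, which is the
triangle inequality.
\end{proof}

\begin{lem}\label{lem:horo}
Let $\omega\in\Omega$, and let $h$ be a metric functional for $d$. Either
$h(x_n)$ is bounded below, or for all $n$
\begin{equation}\label{eq:formula}
  h(x_n)+n=\epsilon\sum_{k\geq1}c_k
  \bigl(\sigma_k(T^n\omega)-\sigma_k(\omega)\bigr).
\end{equation}
\end{lem}
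\begin{proof}
The group is countable, so $h$ is the pointwise limit of a sequence $h_{z_j}$.
After passing to a subsequence, the length of the longest common prefix of
$z_j$ and $\omega$ is either equal to a constant $p$ or tends to infinity.

In the first case, for $n\geq p$, write $z_j=x_pz'$ and $x_n=x_pv$. The
concatenation $v^{-1}z'$ is reduced, so Lemma~\ref{lem:metric} gives
\[
  h_{z_j}(x_n)=\norm{v^{-1}z'}-\norm{x_pz'}\geq-\norm{x_p}.
\]

In the second case, fix $n$. For large $j$ we have a reduced concatenation
$z_j=x_nw_j$, and
\[
  h_{z_j}(x_n)+n=\epsilon\sum_kc_k\bigl(g_k(w_j)-g_k(x_nw_j)\bigr)
  +\epsilon\sum_kc_k\bigl(g_k(w_j^{-1})-g_k(w_j^{-1}x_n^{-1})\bigr).
\]
For fixed $k$ and large $j$, the first difference equals
$\sigma_k(T^n\omega)-\sigma_k(\omega)$. The second vanishes once
$\abs{w_j}\geq5L_k$. Both are at most $k^2n$ in absolute value,
by~\eqref{eq:left} and~\eqref{eq:right}. Dominated convergence
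gives~\eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Lemma~\ref{lem:metric}, only the last assertion remains to be proved.
Assume that $r\not\prec R$. If $h(x_n)$ is bounded below, the assertion
follows from $R(n)=o(n)$. So it suffices to study the right side
of~\eqref{eq:formula}, which does not depend on $h$.

Fix $\theta>0$ and put $y_k=\min(R^{-1}(\theta H_k),L_k/10)$. By assumption,
$\sum y_k/L_k=\infty$. Let $B_k$ be the event that $\omega$ has exactly one
$k$-marker in $[0,2L_k]$, and that this marker lies in $[D_k,y_k]$.

A given $p\geq0$ is a $k$-marker with probability $2^{-q_k}$. Two occurrences
of $\xi^{q_k-1}\eta$ cannot overlap, so two distinct integers are both markers
with probability at most $4^{-q_k}$. Hence a given $p\in[0,2L_k]$ is the only
marker in this interval with probability at least
\[
  2^{-q_k}\bigl(1-2L_k2^{-q_k}\bigr)\geq\frac1{16L_k}.
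\]
Thus $\mu(B_k)\geq(y_k-D_k)/(16L_k)$. Since $\sum D_k/L_k<\infty$, we get
$\sum\mu(B_k)=\infty$. The event $B_k$ depends only on the letters with
indices in $[L_k,4L_k)$, and these ranges are disjoint. By the second
Borel--Cantelli lemma, almost surely infinitely many $B_k$ occur.

Let $\omega\in B_k$, and let $p$ be its marker in $[D_k,y_k]$. Then
$\sigma_k(\omega)\leq p-D_k\leq L_k/10$. Every $k$-marker of $T^p\omega$ is
either at most $0$ or greater than $2L_k-p\geq L_k+D_k$, so
$\sigma_k(T^p\omega)=L_k$. We now bound the sum in~\eqref{eq:formula} from
below, for $n=p$.
\begin{itemize}
\item The term of index $k$ is at least $\frac9{10}c_kL_k\geq\frac45H_k$.
\item The terms of index $j<k$ add up to at least
  $-\sum_{j<k}H_j\geq-\frac13H_k$.
\item By~\eqref{eq:sigma}, the terms of index $j>k$ add up to at least
  $-p\sum_{j>k}c_j\geq-\frac1{30}H_k$.
\end{itemize}
Since $R(p)\leq\theta H_k$, we obtain
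\[
  h(x_p)+p\geq\frac{\epsilon H_k}{3}\geq\frac{\epsilon}{3\theta}R(p).
\]
Moreover $p\geq D_k\to\infty$. So the $\limsup$ in the theorem is almost
surely at least $\epsilon/(3\theta)$. Letting $\theta\to0$ along a sequence
finishes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The implication (ii)$\Rightarrow$(iii) is immediate. Assume~(iii), and apply
it to the cocycle $d(e,x_n)$ of Theorem~\ref{thm:free}, for which $A=1$. By
Lemma~\ref{lem:functional}, with positive probability some metric functional
satisfies $h(x_n)+n\leq CR(n)$ for all $n$. Theorem~\ref{thm:free} then forces
$r\prec R$.
\end{proof}

\section{Lower density of good times}
\label{sec:density}

In the last example, the difference $a[0,n]-a[1,n]$ is governed, over a long
range of $n$, by a few distant letters. Different ranges use independent
letters, so infinitely many ranges consist entirely of bad times.

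\begin{proof}[Proof of Theorem~\ref{thm:density}]
We keep the Bernoulli shift and the numbers $L_k$ of Section~\ref{sec:free}.
Choose integers $N_\nu\geq L_\nu$, for $\nu\geq1$, with
$N_{\nu+1}\geq\max(4N_\nu,\phi(4N_\nu))$. Let $\rho_k(p)$ be the number of
consecutive letters $\xi$ in $\omega$ starting at position $p$, truncated at
$L_k$. Then $\rho_k(p)\leq\rho_k(p+1)+1$.

For $i\in\mathbb Z$, let $\Sigma_k(i,\cdot)$ be the continuous function on
$[0,\infty)$ which vanishes on $[0,2N_k]$ and which, for every $\nu\geq k$, is
affine on $[2N_\nu,3N_\nu]$ and equal to $\rho_k(i+N_\nu)$ on
$[3N_\nu,2N_{\nu+1}]$. It takes values in $[0,L_k]$. It is $1$-Lipschitz,
because $L_k\leq N_\nu$ for $\nu\geq k$. It also satisfies
$\Sigma_k(i,n)\leq\Sigma_k(i+1,n)+1$. Define
\[
  a_k[i,j]=\min\bigl(2(j-i),\ L_k+\Sigma_k(i,j-i)\bigr).
\]
For $i\leq p\leq j$, these properties give
\[
  a_k[i,j]\leq2(p-i)+a_k[p,j],\qquad
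  a_k[i,j]\leq a_k[i,p]+2(j-p),\qquad a_k[i,j]\leq2L_k.
\]
If $a_k[i,p]=2(p-i)$ or $a_k[p,j]=2(j-p)$, one of the first two bounds yields
$a_k[i,j]\leq a_k[i,p]+a_k[p,j]$. Otherwise both terms are at least $L_k$, and
the third bound yields it. Thus $a=\frac16\sum_{k\geq1}c_ka_k$ is a
subadditive cocycle, and $0\leq a(n,\omega)\leq r(n)$ by~\eqref{eq:sum}.

Fix $k$. For $\nu\geq k$, consider the event that $\omega_{N_\nu}=\eta$ and
that the next $L_k$ letters are all $\xi$. These events are independent and
have the same positive probability, so almost surely infinitely many of them
occur. When the event of index $\nu$ occurs, we have $\rho_k(N_\nu)=0$ and
$\rho_k(N_\nu+1)=L_k$. Therefore, for every $n\in[4N_\nu,2N_{\nu+1}]$,
\[
  a_k[0,n]=L_k\quad\text{and}\quad a_k[1,n]=2L_k.
\]
For the other indices, $a_j[0,n]-a_j[1,n]\leq2$. Hence, throughout
$[4N_\nu,\phi(4N_\nu)]$,
\[
  a[0,n]-a[1,n]\leq\frac13\sum_jc_j-\frac16c_kL_k.
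\]
The right side tends to $-\infty$ with $k$, which proves the first assertion.
For the second, take $M>\delta_1$. Since $A=0$, no time in the resulting
intervals $[N,N^2]$ satisfies~\eqref{eq:GK} for $\ell=1$.
\end{proof}

\begin{thebibliography}{CLP19}

\bibitem[BK91]{BK91} Brudnyi, Yu. A.; Krugljak, N. Ya. Interpolation functors
and interpolation spaces, Vol.~I. North-Holland, Amsterdam, 1991.

\bibitem[CD20]{CD20} Cantat, Serge; Dujardin, Romain. Random dynamics on real
and complex projective surfaces. arXiv:2006.04394.

\bibitem[CLP19]{CLP19} Carrasco, Mat\'ias; Lessa, Pablo; Paquette, Elliot. On
the speed of distance stationary sequences. arXiv:1912.12523.

\bibitem[G18]{G18} Gou\"ezel, S\'ebastien. Subadditive cocycles and
horofunctions. Proceedings of the International Congress of Mathematicians,
Rio de Janeiro, 2018.

\bibitem[GK20]{GK20} Gou\"ezel, S\'ebastien; Karlsson, Anders. Subadditive and
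multiplicative ergodic theorems. J. Eur. Math. Soc. 22 (2020), 1893--1915.
arXiv:1509.07733.

\bibitem[GS16]{GS16} Gou\"ezel, S\'ebastien; Stoyanov, Luchezar. Quantitative
Pesin theory for Anosov diffeomorphisms and flows. arXiv:1610.05547.

\bibitem[KS16]{KS16} Kalinin, Boris; Sadovskaya, Victoria. Periodic
approximation of Lyapunov exponents for Banach cocycles. arXiv:1608.05757.

\bibitem[K01]{K01} Karlsson, Anders. Non-expanding maps and Busemann
functions. Ergodic Theory Dynam. Systems 21 (2001), 1447--1457.

\bibitem[KL06]{KL06} Karlsson, Anders; Ledrappier, Fran\c{c}ois. On laws of
large numbers for random walks. Ann. Probab. 34 (2006), 1693--1706.

\bibitem[KM99]{KM99} Karlsson, Anders; Margulis, Gregory A. A multiplicative
ergodic theorem and nonpositively curved spaces. Comm. Math. Phys. 208 (1999),
107--123.

\bibitem[Ke75]{Ke75} Kesten, Harry. Sums of stationary sequences cannot grow
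slower than linearly. Proc. Amer. Math. Soc. 49 (1975), 205--211.

\bibitem[Ki68]{Ki68} Kingman, J. F. C. The ergodic theory of subadditive
stochastic processes. J. Roy. Statist. Soc. Ser. B 30 (1968), 499--510.

\bibitem[P72]{P72} Pliss, V. A. On a conjecture of Smale. Differ. Uravn. 8
(1972), 268--282.

\bibitem[S89]{S89} Steele, J. Michael. Kingman's subadditive ergodic theorem.
Ann. Inst. H. Poincar\'e Probab. Statist. 25 (1989), 93--98.

\bibitem[T74]{T74} Tanny, David. A zero-one law for stationary sequences.
Z. Wahrscheinlichkeitstheorie und Verw. Gebiete 30 (1974), 139--148.

\bibitem[Z26]{Z26} Zaidan, Adam. Effective multiplicative ergodic theorems for
Banach space cocycles. arXiv:2610.31921.

\end{thebibliography}
\end{document}
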